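\documentclass[twoside,a4paper,11pt]{amsart}

\usepackage[all]{xy}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\dell}{dell}
\DeclareMathOperator{\rad}{rad}

\title[]{A chain map that detects infinite delooping level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof of Kershaw and Rickard's theorem that a
  certain module of Ringel and Zhang, and hence a certain finite dimensional
  algebra, has infinite delooping level. The same method gives an example over
  every field.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The question of whether a finite dimensional algebra has finite finitistic
dimension goes back to a 1960 paper of Bass~\cite{Bass}. G\'{e}linas~\cite{Gel}
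approached it through an invariant that he called the delooping level.

Let $A$ be a finite dimensional algebra over a field $k$. Modules will be
finitely generated, and will be right modules unless we say otherwise, and
$\Omega X$ will denote the kernel of a projective cover of $X$. The delooping
level $\dell M$ of a module $M$ is the infimum of the integers $n\geq0$ for which
$\Omega^{n}M$ is a stable summand of some $\Omega^{n+1}N$, meaning a direct
summand of $\Omega^{n+1}N\oplus P$ with $P$ projective. The maximum of $\dell S$
over the simple modules $S$ is written $\dell A$, and it bounds the big
finitistic dimension of $A^{op}$ from above~\cite[Proposition 1.3]{Gel}.

Kershaw and Rickard~\cite{KR} discovered that $\dell A$ can be infinite. They
proved that a three-dimensional module $M(q)$, which Ringel and Zhang~\cite{RZ}
had constructed over a six-dimensional algebra $\Lambda$, has infinite delooping
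level, and deduced the same for the one point extension $\Lambda[M(q)]$. Their
proof, the only one that we have found in the literature, uses the left adjoint
$\Sigma$ of $\Omega$ and G\'{e}linas's theorem that it suffices to test
$N=\Sigma^{n+1}\Omega^{n}M$. It then takes from~\cite{RZ} the calculation of
$\Omega$ and $\Sigma$ on a family of modules and of the largest torsionless
quotient of $M(q)$, and finishes with a parity argument.

In this paper we reprove both statements, as Proposition~\ref{prop:main} and
Corollary~\ref{cor:main}, without any of these ingredients. We write down one
chain map between two exact complexes of free modules, and the result follows
from the long exact sequence in cohomology. There is no need to identify a
single syzygy of $M(q)$. In terms of elements, the obstruction is the following.
If $X$ is a stable summand of an $(n+1)$th syzygy, then
$$u\in X,\quad u(x-q^{n+1}y)=0\qquad\Longrightarrow\qquad uz\in Xx,$$
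where $x,y,z$ are the generators of $\Lambda$, and this implication fails for
$X=\Omega^{n}M(q)$.

Our criterion, Proposition~\ref{prop:criterion}, is a variant of the dimension
shifting by which G\'{e}linas proves his bound (see also the effective delooping
level of Guo and Igusa~\cite{GI}), applied to a map instead of a module. The two
complexes also have antecedents. Exactness of the first amounts to a calculation
of Ringel and Zhang~\cite[\S6]{RZ}, and exactness of the second says that
$\Lambda$ is free over the subalgebra generated by $x$, which is the fact behind
the parity argument of~\cite{KR}. What we add is the map between them. Conditions
on the elements of low syzygies have been used to prove finite lower bounds for
delooping levels by Chen~\cite{Chen} and by Gao, Liu and Xu~\cite{GLX}.

The parameter $q$ must have infinite multiplicative order, and so the example
of~\cite{KR} is not available over a finite field. In Section~\ref{sec:other},
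which is not needed for the main result, we use the same criterion to give an
example over every field. We have not seen such an example elsewhere. A recent
preprint~\cite{OAI} announces a complex algebra of infinite finitistic dimension,
whose opposite would have infinite delooping level by G\'{e}linas's bound, but we
make no use of it.

\section{Delooping levels, chain maps and one point extensions}
\label{sec:general}

Complexes are indexed cohomologically by $\mathbb{Z}$, and tensor products are
over the algebra in question. If $f\colon C\to D$ is a chain map between
complexes of left modules, and $X$ is a right module, then we write
$$H^{i}(X\otimes f)\colon H^{i}(X\otimes C)\to H^{i}(X\otimes D)$$
for the induced map.

\begin{prop}\label{prop:criterion}
  Let $f\colon C\to D$ be a chain map between exact complexes of projective left
  $A$-modules, with $f^{0}=0$. If $M$ is an $A$-module with
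  $H^{1}(M\otimes f)\neq0$, then $\dell M=\infty$.
\end{prop}

\begin{proof}
  Let $P\to X$ be a projective cover. Since the terms of $C$ are projective,
  $$0\to\Omega X\otimes C\to P\otimes C\to X\otimes C\to0$$
  is a short exact sequence of complexes, and its middle term is exact. So the
  connecting maps $H^{i}(X\otimes C)\to H^{i+1}(\Omega X\otimes C)$ are
  isomorphisms. The same holds for $D$, and by naturality these isomorphisms
  identify $H^{i}(X\otimes f)$ with $H^{i+1}(\Omega X\otimes f)$. Thus for every
  $n\geq0$ and every module $N$,
  \begin{align*}
    H^{n+1}(\Omega^{n}M\otimes f)&\cong H^{1}(M\otimes f)\neq0,\\
    H^{n+1}(\Omega^{n+1}N\otimes f)&\cong H^{0}(N\otimes f)=0.
  \end{align*}
  The condition $H^{n+1}(X\otimes f)=0$ holds for projective $X$ and is preserved
  by direct sums and summands, so $\Omega^{n}M$ is not a stable summand of
  $\Omega^{n+1}N$.
\end{proof}

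To pass from modules to algebras we follow Kershaw and
Rickard~\cite[\S2]{KR}. We include the argument for completeness.

\begin{prop}\label{prop:extension}
  If $M$ is an $A$-module with $\dell M=\infty$, then the one point extension
  $$B=A[M]=\begin{pmatrix}k&M\\0&A\end{pmatrix}$$
  has $\dell B=\infty$.
\end{prop}

\begin{proof}
  Let $e=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$, and identify
  $A$-modules with the $B$-modules annihilated by $e$. Such a module has the same
  projective cover, and so the same syzygies, over $A$ as over $B$. Since
  $(\rad B)e=0$, the syzygy of any $B$-module is an $A$-module. In particular,
  the simple top $S$ of $eB$ has $\Omega S=M$.

  Suppose that $\Omega^{n}S$ is a summand of $\Omega^{n+1}X\oplus P$ for
  $B$-modules $X$ and $P$, with $P$ projective. Applying $\Omega$ shows that
  $\Omega^{n}M$ is a summand of $\Omega^{n+1}N$, where $N$ is the $A$-module
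  $\Omega X$. This contradicts $\dell M=\infty$, so $\dell S=\infty$.
\end{proof}

\section{A chain map for Ringel and Zhang's algebra}
\label{sec:example}

We take the definitions from~\cite[\S6.1]{RZ}, in the right module form used
in~\cite{KR}. Fix $q\in k^{\times}$ of infinite multiplicative order.

\subsection{The algebra $\Lambda$ and the module $M(q)$}

The algebra $\Lambda$ has generators $x,y,z$ and relations
$$x^{2}=y^{2}=z^{2}=zy=0,\qquad yx=-qxy,\qquad xz=yz=zx.$$
These seven independent quadratic relations leave $xy,xz$ as a basis in degree
two, and they imply that $xy$ and $xz$ are annihilated on the right by each
generator. So $1,x,y,z,xy,xz$ is a basis of $\Lambda$.

The module $M(q)$ has a basis $v,v',v''$ with
$$vx=qv',\qquad vy=v',\qquad vz=v'',$$
and the generators act as zero on $v'$ and $v''$.

\subsection{The chain map $f$}

In the following diagram of free left $\Lambda$-modules, each arrow is right
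multiplication by its label, and the columns shown are in degrees $-1$ to $3$.
$$
\xymatrix@C=2.9em{
  \cdots\ar[r]
  &\Lambda\ar[r]^{x-q^{-1}y}\ar[d]^{0}
  &\Lambda\ar[r]^{x-y}\ar[d]^{0}
  &\Lambda\ar[r]^{x-qy}\ar[d]^{z}
  &\Lambda\ar[r]^{x-q^{2}y}\ar[d]^{z}
  &\Lambda\ar[r]\ar[d]^{z}
  &\cdots\\
  \cdots\ar[r]
  &\Lambda\ar[r]_{x}
  &\Lambda\ar[r]_{x}
  &\Lambda\ar[r]_{(1-q)x}
  &\Lambda\ar[r]_{(1-q^{2})x}
  &\Lambda\ar[r]
  &\cdots
}
$$
Call the top row $C$, the bottom row $D$, and the vertical map $f$. Thus
$C^{i}\to C^{i+1}$ is given by $x-q^{i}y$ for all $i$. The maps
$D^{i}\to D^{i+1}$ and $f^{i}$ are given by $x$ and $0$ for $i\leq0$, and by
$(1-q^{i})x$ and $z$ for $i\geq1$.

\begin{prop}\label{prop:ladder}
  The rows $C$ and $D$ are exact complexes, and $f$ is a chain map.
\end{prop}

\begin{proof}
  Let $\alpha\in k$. Right multiplication by $x-\alpha y$ sends $1,x,y,z$ to
  $$x-\alpha y,\qquad-\alpha xy,\qquad-qxy,\qquad xz,$$
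  and kills $xy$ and $xz$, so it has rank three. Since $\dim\Lambda=6$ and
  $(x-\alpha y)(x-q\alpha y)=0$, the sequence
  $$\Lambda\xrightarrow{\;x-\alpha y\;}\Lambda
  \xrightarrow{\;x-q\alpha y\;}\Lambda$$
  is exact. Taking $\alpha=q^{i}$ shows that $C$ is exact. Taking $\alpha=0$
  shows that $D$ is exact, as $1-q^{i}\neq0$ for $i\geq1$.

  The squares commute because $(x-q^{i}y)z=(1-q^{i})zx$, which is zero when
  $i=0$.
\end{proof}

\section{The delooping level of $M(q)$}
\label{sec:main}

\begin{prop}\label{prop:main}
  $\dell M(q)=\infty$.
\end{prop}

\begin{proof}
  Tensoring the diagram with $M(q)$ replaces each $\Lambda$ by $M(q)$. Since
  $v(x-qy)=0$, the element $v$ is a cocycle of degree one in the top row. Its
  image in the bottom row is $vz=v''$, which is not a coboundary because
  $M(q)x=kv'$. So $H^{1}(M(q)\otimes f)\neq0$, and
  Proposition~\ref{prop:criterion} applies.
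\end{proof}

\begin{cor}\label{cor:main}
  $\dell\Lambda[M(q)]=\infty$.
\end{cor}

\begin{proof}
  Apply Proposition~\ref{prop:extension}.
\end{proof}

\section{Other examples}
\label{sec:other}

The proof of Proposition~\ref{prop:main} applies to any $\Lambda$-module $M$ with
an element $v$ such that $v(x-qy)=0$ and $vz\notin Mx$. For example, the
two-dimensional module $M(q)/kv'$ has infinite delooping level.

We finish by dispensing with $q$. The complex $C$ will now be the familiar
complete resolution of the simple module for an exterior algebra. Up to a sign,
the algebra $A$ below is a tensor product of two algebras with radical square
zero. Lam~\cite{Lam} has shown that such tensor products can have unexpectedly
large delooping levels.

\begin{prop}\label{prop:everyfield}
  Over every field $k$ there is an eleven-dimensional algebra with infinite
  delooping level.
\end{prop}

\begin{proof}
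  Let $E=k\langle x,y\rangle/(x^{2},y^{2},xy+yx)$, let $\Gamma=E/(y)$, and
  consider the eight-dimensional algebra
  $$A=\begin{pmatrix}E&\Gamma\\0&\Gamma\end{pmatrix},\qquad\text{with elements}
  \quad z=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
  w=\begin{pmatrix}0&0\\0&x\end{pmatrix}.$$
  Write $e_{1},e_{2}$ for the diagonal idempotents, and identify $E$ with
  $Ae_{1}$, so that $xz=zw$ and $yz=0$. As $Ae_{2}$ has basis $e_{2},w,z,zw$,
  there is an exact complex $D$ with every term $Ae_{2}$ and every differential
  right multiplication by $w$.

  For $i\geq1$, let $C^{i}\cong(Ae_{1})^{i}$ consist of the polynomials in $E[t]$
  of degree less than $i$, and let $C^{i}\to C^{i+1}$ be right multiplication by
  $x+ty$, whose square is zero. For $a,b,c,d\in k[t]$,
  $$(a+bx+cy+dxy)(x+ty)=a(x+ty)+(tb-c)xy,$$
  so this map has rank $i+(i+1)=2i+1$ and kernel of dimension $2i-1$. Hence there
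  is no cohomology in degrees $i\geq2$, and the kernel in degree one is spanned
  by $xy$. Placing a projective resolution of this kernel in degrees $i\leq0$, we
  obtain an exact complex $C$ of projective left $A$-modules.

  Set $f^{i}(p)=p(0)z$ for $i\geq1$, and $f^{i}=0$ for $i\leq0$. This is a chain
  map $C\to D$, because $xz=zw$ and $xyz=0$.

  The module $M=e_{1}A/(xA+yA)$ has basis $u,uz$, where $u$ is the image of
  $e_{1}$. Since $ux=uy=0$, the element $u\in Me_{1}=M\otimes C^{1}$ is a
  cocycle, and its image $uz$ is not a coboundary since $Mw=0$. By
  Propositions~\ref{prop:criterion} and~\ref{prop:extension}, the algebra $A[M]$,
  of dimension $1+2+8$, has infinite delooping level.
\end{proof}

\begin{thebibliography}{GLX26}

\bibitem[Bas60]{Bass}
H.~Bass, \emph{Finitistic dimension and a homological generalization of
  semi-primary rings}, Trans. Amer. Math. Soc. \textbf{95} (1960), 466--488.

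\bibitem[Che26]{Chen}
L.~Chen, \emph{Counterexamples and gap phenomena for derived delooping levels},
arXiv:2609.35849 (2026).

\bibitem[GLX26]{GLX}
H.~Gao, D.~Liu and R.~Xu, \emph{Derived delooping levels of one-point extensions
  and finitistic dimensions}, arXiv:2609.32744 (2026).

\bibitem[G{\'e}l22]{Gel}
V.~G\'{e}linas, \emph{The depth, the delooping level and the finitistic
  dimension}, Adv. Math. \textbf{394} (2022), 108052.

\bibitem[GI23]{GI}
R.~Guo and K.~Igusa, \emph{Derived delooping levels and finitistic dimension},
arXiv:2311.00661 (2023).

\bibitem[KR24]{KR}
L.~Kershaw and J.~Rickard, \emph{A finite dimensional algebra with infinite
  delooping level}, Ann. Represent. Theory \textbf{1} (2024), no.~1, 61--65,
arXiv:2305.09109.

\bibitem[Lam26]{Lam}
R.~Lam, \emph{Tensor product does not behave additively on delooping level},
arXiv:2609.39745 (2026).

\bibitem[Ope26]{OAI}
OpenAI, \emph{An algebra of infinite little finitistic dimension}, preprint
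(2026), \texttt{github.com/openai/math}.

\bibitem[RZ20]{RZ}
C.~M.~Ringel and P.~Zhang, \emph{Gorenstein-projective and
  semi-Gorenstein-projective modules}, Algebra Number Theory \textbf{14} (2020),
no.~1, 1--36.

\end{thebibliography}

\end{document}
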